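\documentclass[12pt]{article}
\usepackage[margin=1.2in]{geometry}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{parskip}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{example}{Example}
\newcommand{\M}{\mathcal{M}}
\newcommand{\claim}[2]{\medskip\noindent\textbf{Claim #1}: \emph{#2}\par}
\newcommand{\done}{\hfill$\diamond$}

\title{Equal treatment and the uniform rule\\ with several commodities}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Several divisible commodities are to be shared among agents with single-peaked preferences. We prove that, for any number of agents and commodities, the uniform rule is the only rule that is strategy-proof, is same-sided, and treats equals equally. This was known for one commodity and for two agents. Beyond these cases, earlier characterisations needed envy-freeness, non-bossiness, or replacement monotonicity. We also show that same-sidedness cannot be weakened to unanimity once there are four agents and two commodities. Hence non-bossiness cannot be dropped from the characterisation of Morimoto, Serizawa and Ching.
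\end{abstract}

\section{Introduction}

When a single commodity must be divided among agents with single-peaked preferences, incentives and fairness leave the designer no choice. The uniform rule, which gives everyone her preferred amount subject to a common bound, is the only efficient and strategy-proof rule that treats equals equally (Sprumont, 1991; Ching, 1994). With several commodities, these three requirements are incompatible. One can, however, keep what efficiency means for a single commodity. A rule is \emph{same-sided} if nobody gets more than she wants of a commodity in excess demand, or less than she wants of a commodity in excess supply.

Amorós (2002) showed that with this reading the characterisation survives for two agents: the only admissible rule applies the uniform rule to each commodity. Whether the same is true for three or more agents has, to our knowledge, remained open. With two agents, one bundle determines the other, so the problem is one of public choice. With more agents, a report can rearrange the bundles of others while leaving the reporter's own unchanged, and a rule can let an agent give up one commodity in return for another.

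Our main result settles the question: the three axioms characterise the uniform rule for any number of agents and commodities (Theorem~\ref{thm:main}). Equal treatment is required only in welfare terms. The rule is not assumed to be continuous, non-bossy, or dependent only on peaks. The proof studies each agent's \emph{menu}, the set of bundles she can obtain given the reports of the others, and shows that no menu can involve a trade-off between commodities.

Our second result marks a limit. If same-sidedness is weakened to unanimity, other rules appear as soon as there are four agents and two commodities, even among anonymous and envy-free rules (Theorem~\ref{thm:unanimity}).

\paragraph{Literature review}
Three earlier characterisations allow any number of agents. Adachi (2010) combines strategy-proofness and same-sidedness with envy-freeness, which constrains every profile, whereas equal treatment constrains only profiles with identical reports. Morimoto, Serizawa and Ching (2013) use strategy-proofness, unanimity, equal treatment and non-bossiness. The last condition excludes the rearrangements just mentioned, and Thomson (2016) questions its normative appeal. Bonifacio (2025), building on the two-agent analysis of Anno and Sasaki (2013), uses a constrained notion of efficiency together with own-peak-onliness and replacement monotonicity, which implies non-bossiness. Chen (2026) studies a different extension, with one commodity and joint constraints on shares. Hatsumi and Serizawa (2009) find a gap between same-sidedness and unanimity in a model of lotteries over identical indivisible goods.

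Menus go back to Hammond (1979), and their use with continuous preferences to Barberà and Peleg (1990). We compare a rule with the uniform rule by turning a bundle missing from a menu into a report at which the agent fares worse, as in Basteck and Lojkine (2025, Lemma~1). We also use Ching's (1994) induction on identical reports, an alternating sum of the kind used by Walker (1980), and Ramsey's (1930) theorem.

\paragraph{Outline of the paper}
Section~\ref{sec:setting} states the model and Section~\ref{sec:menus} describes menus. Section~\ref{sec:char} proves the characterisation, with the longest step deferred to the Appendix. Section~\ref{sec:unanimity} turns to unanimity.

\section{Setting}\label{sec:setting}

\subsection*{Bundles and preferences}

There are agents $N=\{1,\dots,n\}$ and commodities $\ell=1,\dots,m$. We choose units so that one unit of each commodity is available, and write $X=[0,1]^m$. For $x,y\in X$, let $[x,y]$ be the box of bundles that lie between $x$ and $y$ in every coordinate. A preference is a continuous weak order on $X$. It is \emph{single-peaked}, with peak $p$, if $x$ is strictly preferred to $y$ whenever $x\in[p,y]$ and $x\neq y$.

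\begin{definition}[Test types and rich domains]
A \emph{test type} consists of a peak $p\in X$ and a cost function, to be minimised, of the form
\[
x\mapsto C\big(|x^1-p^1|,\dots,|x^m-p^m|\big),
\]
where $C$ is continuous, convex and nondecreasing. A set $\mathcal R$ of single-peaked preferences is \emph{rich} if it contains every preference represented by such a cost plus $\varepsilon\|x-p\|^2$, with $\varepsilon>0$.
\end{definition}

These perturbed preferences are single-peaked and strictly convex. They are also separable: the ranking of amounts of one commodity does not depend on the amounts of the others. Hence the domain of all single-peaked preferences is rich, and it stays rich if we require strict convexity, separability, or both. We fix any rich domain $\mathcal R$.

\subsection*{Rules and axioms}

A \emph{rule} $\varphi$ assigns to each $R\in\mathcal R^n$ bundles $\varphi_i(R)\in X$ that sum to $(1,\dots,1)$. Write $p_i$ for the peak of $R_i$.

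\begin{definition}[Axioms]
A rule $\varphi$
\begin{itemize}
\item is \emph{strategy-proof} if $\varphi_i(R)\,R_i\,\varphi_i(R_i',R_{-i})$ for all $R$, $i$ and $R_i'$;
\item is \emph{same-sided} if, for all $R$, $i$ and $\ell$, we have $\varphi_i^\ell(R)\le p_i^\ell$ when $\sum_jp_j^\ell\ge1$, and $\varphi_i^\ell(R)\ge p_i^\ell$ when $\sum_jp_j^\ell\le1$;
\item \emph{treats equals equally} if $i$ is indifferent between $\varphi_i(R)$ and $\varphi_j(R)$ whenever $R_i=R_j$.
\end{itemize}
\end{definition}

\begin{definition}[Uniform rule]
The \emph{uniform rule} $U$ gives agent $i$ the amount $U_i^\ell=\min\{p_i^\ell,\lambda^\ell\}$ if $\sum_jp_j^\ell\ge1$, and $U_i^\ell=\max\{p_i^\ell,\lambda^\ell\}$ otherwise, where $\lambda^\ell$ makes the amounts sum to one.
\end{definition}

The amount $U_i^\ell$ is continuous in the peaks for commodity $\ell$. It is the point nearest to $p_i^\ell$ in the interval from $U_i^\ell(0,p_{-i}^\ell)$ to $U_i^\ell(1,p_{-i}^\ell)$. So $U$ is strategy-proof, and it clearly satisfies the other two axioms.

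\section{Menus}\label{sec:menus}

In this section, the next, and the Appendix, $\varphi$ is a rule satisfying the three axioms. It is convenient to let agents report test types, which may have indifferences. A \emph{type} is an element of $\mathcal R$ or a test type, and $\theta$ denotes a profile of types.

\begin{lemma}\label{lem:ext}
The rule $\varphi$ extends to profiles of types so that the three axioms still hold. If $\varphi^\ell=U^\ell$ at all profiles in $\mathcal R^n$ with given peaks, then the same is true at all profiles of types with those peaks.
\end{lemma}

\begin{proof}
For $\nu\in\mathbb N$, obtain $\theta^\nu\in\mathcal R^n$ from $\theta$ by adding $\|x-p_i\|^2/\nu$ to the cost of each test type $\theta_i$. Fix one free ultrafilter on $\mathbb N$ and let $\varphi(\theta)$ be the limit of $\varphi(\theta^\nu)$ along it. The limit exists by compactness. Peaks do not depend on $\nu$, which gives same-sidedness and the last assertion. The perturbed costs converge uniformly and preferences in $\mathcal R$ are continuous, so the weak comparisons in the other two axioms pass to the limit.
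\end{proof}

\begin{definition}[Menus and residuals]
Given $\theta_{-i}$, the \emph{menu} of $i$ is $\M_i=\{\varphi_i(\theta_i,\theta_{-i}):\theta_i\text{ is a type}\}$. Her \emph{residual} $r_i$ is the bundle with $r_i^\ell=(1-\sum_{j\ne i}p_j^\ell)^+$, where $a^+=\max\{a,0\}$.
\end{definition}

By strategy-proofness, each agent receives a best element of her menu.

\begin{lemma}\label{lem:menu}
The menu $\M_i$ is compact, and $\varphi_i(\theta)\in[r_i,p_i]$. If $y\in\M_i$, then $[r_i,y]\subseteq\M_i$.
\end{lemma}

\begin{proof}
If $q$ is in the closure of $\M_i$, the type with cost $\sum_\ell|x^\ell-q^\ell|$ must receive $q$. So $\M_i$ is closed. The second assertion follows from same-sidedness and feasibility.

For the third, it suffices to consider $y'\in[r_i,y]$ that differs from $y$ in one coordinate $\ell$. Suppose $y'\notin\M_i$. Replace $y$ by the point of $\M_i\cap[y',y]$ nearest to $y'$. Let $q=(2y+y')/3$, and consider the type with peak $q$ and cost $|x^\ell-q^\ell|+\Lambda\sum_{\ell'\ne\ell}|x^{\ell'}-q^{\ell'}|$. As $\Lambda\to\infty$, its bundle converges to $y$. But the $\ell$-th coordinate of that bundle lies between $r_i^\ell$ and $q^\ell$, while $y^\ell$ does not.
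\end{proof}

In particular, the projection of $\M_i$ on commodity $\ell$ is an interval containing $r_i^\ell$. A type with cost $|x^\ell-p_i^\ell|$ receives the point of this interval nearest to $p_i^\ell$.

Lemma~\ref{lem:menu} does not use equal treatment. Without that axiom, menus need not be boxes, as the following example shows.

\begin{example}
Let $n=3$ and $m=2$, let preferences be strictly convex, and put $\rho=(1-p_2^1,1-p_3^2)$. Agent 1 receives her best bundle $x$ in $[0,\rho]$ if $\rho^1+\rho^2\ge1$, and otherwise in
\[
\{x\in X:\ x^1+x^2\le1,\ x^1\le1-\rho^2,\ x^2\le1-\rho^1\}.
\]
What remains of commodity 1 goes to agent 2 up to her peak, and the rest to agent 3. For commodity 2 their roles are reversed. This rule is same-sided. Let $z$ be agent 1's best bundle subject only to $z^1+z^2\le1$. Checking which constraint binds shows that agent 2 receives $\min\{p_2^1,\max\{1-z^1,\rho^2\}\}$ of commodity 1 and $(\rho^2-p_1^2)^+$ of commodity 2. So she cannot manipulate, and neither can agent 3, by symmetry. The rule is therefore strategy-proof. Yet at $\rho=0$ the menu of agent 1 is a triangle.
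\end{example}

The \emph{simple type} with peak $\pi\in[0,1]$ has peak bundle $(\pi,0,\dots,0)$ and cost $|x^1-\pi|$. Two agents of the same simple type receive the same amount of commodity 1, since their amounts are equally far from $\pi$ and on the same side of it. This makes Ching's argument available.

\begin{lemma}\label{lem:ching}
Suppose that $\sum_jp_j^1\ge1$ at $\theta$, and that the agents in a set $A$ have simple types with peaks at most $\bar\pi$. Consider $\theta$ and all profiles obtained from it by raising some of these peaks to $\bar\pi$. If $\varphi_i^1=U_i^1$ for all $i\notin A$ at all these profiles, then $\varphi^1=U^1$ at all of them.
\end{lemma}

\begin{proof}
Use induction on the number of members of $A$ whose peak is below $\bar\pi$. Under both rules, such an agent receives the smaller of her peak and the amount she would get by reporting $\bar\pi$. So the rules agree for her. Under both rules, the other members of $A$ share the remainder equally.
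\end{proof}

\section{Characterisation}\label{sec:char}

\begin{theorem}\label{thm:main}
On any rich domain, and for any number of agents and commodities, the following statements are equivalent:
\begin{enumerate}
\item[(i)] the rule is strategy-proof, is same-sided, and treats equals equally;
\item[(ii)] the rule is the uniform rule.
\end{enumerate}
\end{theorem}

The proof is by induction on the number of positive claims on scarce commodities,
\[
\kappa(\theta)=\#\Big\{(i,\ell):\ p_i^\ell>0\text{ and }\sum\nolimits_jp_j^\ell>1\Big\}.
\]
Lowering peaks never increases $\kappa$. In the next two propositions we fix $K\ge0$ and assume that $\varphi=U$ at all profiles of types with $\kappa<K$.

In both proofs we label the commodity under study as commodity 1 and write $x=(x^1,x^{-1})$. A type is \emph{strict} if moving $x^1$ towards its peak, with $x^{-1}$ fixed, is always a strict improvement. Simple types and elements of $\mathcal R$ are strict. By Lemma~\ref{lem:ext}, it is enough to treat profiles of strict types.

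\begin{proposition}\label{prop:demand}
If $\kappa(\theta)\le K$ and $\sum_jp_j^\ell\ge1$, then $\varphi^\ell(\theta)=U^\ell(\theta)$.
\end{proposition}

The proof is in the Appendix. Starting from a counterexample, we move peaks until only one agent faces a trade-off between commodities (Claims 1--5). What she gives up of commodity 1 goes to agents of simple types. Equal treatment and Ramsey's theorem then yield many profiles at which a substantial gain in the other commodities costs her nearly all that those agents want (Claims 6 and 7). But then one of them can understate her peak, bring the price down, and profit from the resulting purchase.

\begin{proposition}\label{prop:supply}
If $\kappa(\theta)\le K$ and $\sum_jp_j^\ell\le1$, then $\varphi^\ell(\theta)=U^\ell(\theta)$.
\end{proposition}

\begin{proof}
The \emph{tolerant type} with peak $p$ and width $w>0$ has cost
\[
|x^1-p^1|+\frac1w\sum_{\ell\ge2}\big(|x^\ell-p^\ell|-w\big)^+ .
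\]
It is strict, and with width 1 it cares only about commodity 1. We consider profiles of strict types with $\kappa\le K$ and $\sum_jp_j^1\le1$, and use induction on the number of agents who are not tolerant. Write $x_i=\varphi_i(\theta)$ and
\[
y_i=\max\big\{p_i^1,\ \min\{x^1:x\in\M_i\}\big\}.
\]
Then $x_i^1\ge y_i$, with equality if $i$ is tolerant with width 1. Note that $y_i$ depends on $\theta_i$ only through $p_i^1$.

\emph{Step 1: an agent $i$ who is not tolerant receives $U_i^1$.}
Let her switch to the tolerant type with peak $(p_i^1,x_i^{-1})$ and width $w$. As $x_i\in[r_i,p_i]$, this does not increase $\kappa$. By induction she then receives $U_i^1$ of commodity 1. Taking $w=1$ gives $y_i=U_i^1$. For any $w$, the available bundle $x_i$ costs at most 1, so her other amounts are within $2w$ of $x_i^{-1}$. Letting $w\to0$ gives $(y_i,x_i^{-1})\in\M_i$. Her original type is strict, so $x_i^1=y_i=U_i^1$.

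\emph{Step 2: a tolerant agent $j$ receives $y_j$.}
Let $J$ be the set of tolerant agents and $w$ their smallest width. We vary only their peaks for commodities $\ell\ge2$. By Step 1,
\[
G(\theta):=\sum_{j\in J}(x_j^1-y_j)=\sum_{j\in J}(U_j^1-y_j).
\]
It suffices to show $G(\theta)=0$. Let $z^\ell=(1-\sum_ip_i^\ell)^+$ and use induction on $\sum_{\ell\ge2}\lceil nz^\ell/w\rceil$.

Suppose first that $z^\ell\le w$ for all $\ell\ge2$. By changing her width to 1, agent $j$ obtains $y_j$ of commodity 1. Her amounts of the commodities in excess demand do not change, by Proposition~\ref{prop:demand}. Her amount of any other commodity $\ell\ge2$ is within $z^\ell$ of her peak, by Lemma~\ref{lem:menu}, and so costs her nothing. Strategy-proofness gives $x_j^1=y_j$.

Suppose next that $z^\ell>w$ for some $\ell\ge2$. For $S\subseteq J$, obtain $\theta^S$ by raising $p_j^\ell$ by $w/n$ for each $j\in S$. This leaves $\kappa$ and $U^1$ unchanged. The value of $y_j$ at $\theta^S$ does not depend on whether $j\in S$. Hence
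\[
\sum_{S\subseteq J}(-1)^{|S|}G(\theta^S)=0 .
\]
All terms with $S\ne\emptyset$ vanish by induction, so $G(\theta)=0$.

\emph{Step 3: a tolerant agent $j$ receives $U_j^1$.}
Let $\tau$ be the tolerant type with peak $(0,\dots,0)$ and width 1. Use induction on the number of tolerant agents whose type is not $\tau$. By reporting $\tau$, such an agent $j$ obtains the smallest amount of commodity 1 on her menu, which is therefore $U_j^1(0,p_{-j}^1)$. By Step 2, $x_j^1=y_j=U_j^1$. The agents of type $\tau$ share the remainder equally under both rules.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
We saw in Section~\ref{sec:setting} that (ii) implies (i). Conversely, by the two propositions, $\varphi=U$ for $\kappa<K$ implies $\varphi=U$ for $\kappa\le K$. The hypothesis is vacuous for $K=0$, so $\varphi=U$ everywhere.
\end{proof}

\section{Unanimity}\label{sec:unanimity}

A rule is \emph{unanimous} if everyone receives her peak whenever the peaks sum to $(1,\dots,1)$. It is \emph{non-bossy} if a change of report that leaves the reporter's bundle unchanged leaves all bundles unchanged. On the domain of strictly convex and separable preferences, Morimoto, Serizawa and Ching (2013) characterise $U$ by these two properties, strategy-proofness and equal treatment. Under same-sidedness, Theorem~\ref{thm:main} makes non-bossiness redundant. Under unanimity it is not.

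\begin{theorem}\label{thm:unanimity}
Let $n\ge4$ and $m\ge2$. On any rich domain there is a rule other than $U$ that is strategy-proof, unanimous, anonymous and envy-free, and that depends only on peaks.
\end{theorem}

\begin{proof}
Call agent $i$ \emph{special} if $p_i^1>1/2$ and $p_i^2=1/n$. Let $\psi$ coincide with $U$, except that commodity 2 is divided equally whenever at least two agents are special. This rule is anonymous and depends only on peaks. It is unanimous, because two special agents put commodity 1 in excess demand. It is envy-free, because at each profile all agents receive their best bundles in a common box.

For strategy-proofness, fix $R_{-i}$. If at least two other agents are special, then $i$ receives $1/n$ of commodity 2 whatever she reports, and faces $U$ in the other commodities. Otherwise $\psi_i=U_i$ at all her reports: the exception can apply only if she is special, and then $U_i^2=1/n$ as well. In neither case can she manipulate.

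Finally, let agents 1 and 2 be special, $p_3^2=0$, $p_4^2=2/n$, and $p_i^2=1/n$ for $i>4$. Then $U_3^2=0$ but $\psi_3^2=1/n$.
\end{proof}

\section{Conclusion}

Once efficiency is read commodity by commodity, the theorem of Sprumont and Ching holds for any number of commodities and agents. Non-bossiness, envy-freeness and dependence on peaks alone all follow from the three axioms, although a rule that treats equals unequally may offer trade-offs between commodities. Unanimity is in general too weak to take the place of same-sidedness. We have not determined whether it suffices when there is only one commodity, or when there are exactly three agents.

\appendix
\section*{Appendix}
\section{Proof of Proposition~\ref{prop:demand}}

We use Ramsey's theorem in the following form. If the $d$-element subsets of an infinite set are coloured with finitely many colours, then some infinite subset has all its $d$-element subsets of one colour.

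Consider profiles of strict types with $\kappa\le K$ and $\sum_jp_j^1\ge1$. We use induction on the number of agents who have a positive peak for commodity 1 and are not simple. Take such a profile $\theta^\circ$. If $\sum_jp_j^1=1$, same-sidedness gives the result, so assume $\sum_jp_j^1>1$. Let $I$ be the set of agents with $p_i^1>0$ at $\theta^\circ$. Call its members \emph{simple agents} if they are simple at $\theta^\circ$, and \emph{traders} otherwise.

For a simple agent, every simple type is \emph{admissible}. For a trader, every strict type with her original peaks $p_i^{-1}$ is admissible. Agents outside $I$ keep their types. Let $\mathcal P$ be the set of resulting profiles with $\sum_jp_j^1\ge1$. Throughout $\mathcal P$ we have $\kappa\le K$, and agents outside $I$ receive none of commodity 1.

From now on, $p_i$, $r_i$, $U_i$, peaks and amounts refer to commodity 1 unless marked otherwise. An agent \emph{gains} if she receives more than $U_i$ and \emph{loses} if she receives less. A profile in $\mathcal P$ is \emph{bad} if someone loses. We suppose that a bad profile exists and derive a contradiction.

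\subsection*{Caps}

Fix a profile in $\mathcal P$ and a trader $i$. Let $q_i=U_i^{-1}(\theta^\circ)$ list her uniform amounts of commodities $2,\dots,m$. If she reports any type with peak bundle $(r_i,p_i^{-1})$, then $\kappa<K$, because either commodity 1 becomes balanced or her peak for it becomes zero. She then receives $(r_i,q_i)$. Thus $(r_i,q_i)\in\M_i$. Moreover, taking the cost $|x^\ell-p_i^\ell|$ shows that $q_i^\ell$ is the point nearest to $p_i^\ell$ in the projection of $\M_i$, for each $\ell\ge2$. So $q_i\in[p_i^{-1},x^{-1}]$ for all $x\in\M_i$. The \emph{deficit}
\[
v_i(x)=\sum_{\ell\ge2}\big(|x^\ell-p_i^\ell|-|q_i^\ell-p_i^\ell|\big)
\]
is therefore nonnegative on $\M_i$, and vanishes there only if $x^{-1}=q_i$.

If instead she reports the simple type with peak 1, the present induction applies. Hence
\begin{equation}\label{eq:max}
\max\{x^1:x\in\M_i\}=U_i(1,p_{-i}).
\end{equation}

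Define the \emph{cap} of a trader as $c_i=\max\{\xi:(\xi,q_i)\in\M_i\}$, and that of a simple agent as $c_i=\max\{x^1:x\in\M_i\}$. In both cases $c_i\ge r_i$, and $c_i$ depends only on $\theta_{-i}$.

\claim{1}{(a) A simple agent receives $\min\{p_i,c_i\}$. (b) A trader receives at least $\min\{p_i,c_i\}$ and never gains. (c) For each $i\in I$, $\pi\in[r_i,1]$ and $\varepsilon>0$, some admissible type with peak $\pi$ receives less than $c_i+\varepsilon$.}

\emph{Proof.} Since $p_i\ge r_i$, Lemma~\ref{lem:menu} gives (a), and hence (c) for simple agents. It also puts $(\min\{p_i,c_i\},q_i)$ on a trader's menu. She strictly prefers this bundle to any on her menu with less of commodity 1. She does not gain, by \eqref{eq:max} and same-sidedness. For (c), give her the cost $|x^1-\pi|+\Lambda v_i(x)$. As $(r_i,q_i)$ costs at most 1, her deficit is at most $1/\Lambda$. So as $\Lambda\to\infty$, every limit point of her bundles is of the form $(\xi,q_i)\in\M_i$, with $\xi\le c_i$. \done

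Thus $i$ loses only if $c_i<U_i(p)$. Conversely, if $\pi\ge r_i$ and $c_i<U_i(\pi,p_{-i})$, then she loses at some admissible type with peak $\pi$.

\subsection*{Isolating one trader}

Let $\Delta=\{p\in[0,1]^I:\sum_ip_i\ge1\}$, and let $B\subseteq\Delta$ be the \emph{closure} of the set of peak vectors of bad profiles. For $p\in\Delta$, put
\[
\lambda(p)=\max_iU_i(p),\qquad W(p)=\{i:p_i\ge\lambda(p)\},\qquad L(p)=\{i:p_i>\lambda(p)\}.
\]
A statement holds \emph{near $p$} if it holds at all profiles in $\mathcal P$ whose peak vector $p'$ lies in some neighbourhood of $p$. By continuity, $W(p')\subseteq W(p)$ and $L(p')\supseteq L(p)$ near $p$.

For $j\in L(p)$, let $p[j]$ be $p$ with $p_j$ lowered to $\lambda(p)$. This changes none of $U$, $\lambda$ and $W$. Call $p\in B$ \emph{reduced} if $p[j]\notin B$ for all $j\in L(p)$. Any point of $B$ can be turned into a reduced one by finitely many such steps within $B$. Call $p$ \emph{anchored} if $L(p)\ne\emptyset$ or $W(p)$ contains a trader.

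\claim{2}{If $p$ is reduced, then members of $L(p)$ neither gain nor lose near $p$.}

\emph{Proof.} Let $j\in L(p)$ and let $p'$ be close to $p$. If $j$ reports a peak equal to or slightly above $\lambda(p')$, the peak vector is close to $p[j]$, and so lies outside $B$. All admissible types with such peaks therefore receive $\lambda(p')$. By Claim 1, $c_j\ge\lambda(p')$, with equality if $j$ is simple. The assertion follows from Claim 1(a) and (b). \done

\claim{3}{If $p$ is reduced and anchored, then agents outside $W(p)$ receive their peaks near $p$.}

\emph{Proof.} Write $W=W(p)$ and $\lambda=\lambda(p)$. By Claims 1 and 2, there is a nonempty set $F$ with $L(p)\subseteq F\subseteq W$ whose members do not gain on an open neighbourhood of $p$. Take $i\in I\setminus W$ and let $e_i$ be her unit vector. Choose $\varepsilon>0$ so small that $p+\varepsilon e_i$ lies in that neighbourhood, $p_i+\varepsilon<\lambda$, and $U_j(p+\varepsilon e_i)=\lambda-\varepsilon/|W|$ for all $j\in W$.

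Suppose $i$ loses along a sequence of profiles with peak vectors $p^\nu\to p$. Then $c_i<p_i^\nu$. By Claim 1(c), we can change her type to one with peak $p_i^\nu+\varepsilon$ that receives less than $p_i^\nu$. At the new profiles, up to errors tending to zero, each $j\notin W$ receives at most $p_j$. Each member of $W\setminus F$ receives at most her peak, which tends to $\lambda$. Each member of $F$ receives at most $\lambda-\varepsilon/|W|$. The total is thus at most $1-\varepsilon/|W|+o(1)$, contradicting feasibility. So $i$ does not lose near $p$, where her uniform amount is her peak. \done

Reduced anchored points exist. Indeed, some trader $k$ loses at some profile in $\mathcal P$, since otherwise Lemma~\ref{lem:ching} would exclude bad profiles. She then also loses at a type with peak 1. Reducing that peak vector keeps $k$ in $W(\cdot)$. From now on, \emph{$p$ is a reduced anchored point with $|W(p)|$ as small as possible}, and we write $W=W(p)$ and $\lambda=\lambda(p)$.

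\claim{4}{$L(p)=\emptyset$.}

\emph{Proof.} Suppose not, and take a bad profile with peak vector $p'$ very close to $p$. By Claims 2 and 3, an agent $i$ who loses belongs to $W\setminus L(p)$, so $U_i(p')$ is close to $p_i$. Give her a peak $\pi$ slightly below $U_i(p')$ and above $c_i$. Her uniform amount is now $\pi$. The new vector $p''$ lies in $B$ and is close to $p$, and $W(p'')\subseteq W\setminus\{i\}$.

Now reduce $p''$. Lowering the peaks of members of $W\setminus L(p)$ keeps the vector close to $p$. Lowering that of some $j\in L(p)$ would then give a vector close to $p[j]$, hence outside $B$, so this never happens. The resulting reduced point is therefore anchored, contradicting the minimality of $|W|$. \done

\claim{5}{There are a trader $k$, a set $H$ of $h\ge1$ simple agents, numbers $b,\delta>0$ with $h\delta\le b\le1-\delta$, and fixed types for all other agents, with the following properties. Whenever the members of $H$ have peaks $b+\eta_j$, with $\eta\in(0,\delta]^H$:
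\begin{enumerate}
\item[(a)] $r_k=b-\sum_j\eta_j$ and $\max\{x^1:x\in\M_k\}=b$;
\item[(b)] if $k$ has an admissible type with peak $b-s$, where $0<s\le\min\{\delta,\sum_j\eta_j\}$, then the profile is in $\mathcal P$ and the agents in $H\cup\{k\}$ receive $(h+1)b$ in total.
\end{enumerate}
Moreover, $c_k<b$ for at least one such $\eta$.}

\emph{Proof.} By Claim 4, $p_i=\lambda$ for all $i\in W$. By Claim 3 and $p\in B$, we have $|W|\ge2$, so $\lambda\le1/2$. Choose $0<\delta<\lambda/(2n)$ such that, whenever $p'$ is within $2\delta$ of $p$ in each coordinate, $W(p')\subseteq W$ and agents outside $W$ receive their peaks. Take a bad profile with $p'$ within $\delta/2$ of $p$, and so close that
\[
b=\frac1{|W|}\Big(1-\sum_{j\in I\setminus W}p_j'\Big)
\]
is within $\delta/2$ of $\lambda$. Fix the types outside $W$ as in this profile. Let $\mathcal Q$ consist of the profiles in $\mathcal P$ with these types in which all members of $W$ have peaks in $[b-\delta,b+\delta]$. Then $\mathcal Q$ contains a bad profile. Throughout $\mathcal Q$, the members of $W$ receive $|W|b$ in total under both rules.

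Reduction preserves $W(\cdot)$, so the minimality of $|W|$ gives the following.
\begin{quote}
$(*)$ If a bad profile in $\mathcal Q$ has a peak vector $p''$ with a trader in $W(p'')$, then $W(p'')=W$. Hence all members of $W$ have peaks at least $b$.
\end{quote}
If a trader $k$ loses at a profile in $\mathcal Q$, she belongs to $W$ and also loses at a type with peak $b+\delta$. There $(*)$ applies, and her uniform amount is $b$. Thus:
\begin{quote}
$(**)$ A trader $k$ can lose in $\mathcal Q$ only if $c_k<b$ and all other members of $W$ have peaks at least $b$.
\end{quote}

Some trader does lose in $\mathcal Q$, by Lemma~\ref{lem:ching} applied to the simple agents in $W$ with $\bar\pi=b+\delta$. So there is a pair, consisting of a trader $k\in W$ and a profile in $\mathcal Q$, that meets the two conditions in $(**)$. Choose such a pair for which the set $H$ of simple agents in $W$ with peaks above $b$ is as large as possible. Fix the types outside $H\cup\{k\}$ accordingly.

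Every other trader in $W$ has peak exactly $b$. Otherwise, giving $k$ a losing type with peak slightly below $b$ would keep that trader in $W(\cdot)$ and contradict $(*)$. So all members of $W\setminus(H\cup\{k\})$ have peak $b$. Together with \eqref{eq:max}, this gives (a). Since $r_k\le c_k<b$ at the chosen profile, $H$ is nonempty.

For (b), we show that each $j\in W\setminus(H\cup\{k\})$ receives $b$, which is both her peak and her uniform amount. If $j$ is a trader, this follows from $(**)$, because the peak of $k$ is below $b$. If $j$ is simple, raise her peak to $b+\delta$. Consider this profile and all those obtained by raising the peaks of further simple agents in $W$ to $b+\delta$. At each of them $c_k\ge b$, by the maximality of $H$. So no trader loses at any of them, by $(**)$. Lemma~\ref{lem:ching} shows that $j$, with her raised peak, receives her uniform amount, which is at least $b$. Hence $c_j\ge b$, and with peak $b$ she receives $b$. \done

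\subsection*{Ruling out the trade-off}

We now vary only $\eta$ and the type of $k$, as in Claim 5. Write $v=v_k$, and call $t=b-x^1$ the \emph{price} of a bundle $x\in\M_k$. Let $b+y_j$ be the amount received by $j\in H$. By Claims 1 and 5,
\begin{equation}\label{eq:price}
y_j=\min\{\eta_j,c_j-b\},\qquad\text{and the price paid by $k$ is }t=\sum_{j\in H}y_j .
\end{equation}
For $s\ge0$, let $V_\eta(s)$ be the smallest deficit of a bundle in $\M_k$ with price at most $s$. It is nonincreasing in $s$. If $s\le\sum_j\eta_j$, it is attained at price exactly $s$, by Lemma~\ref{lem:menu}. The bundle $(r_k,q_k)$ has price $\sum_j\eta_j$ and deficit zero.

Let $\bar v$ be the supremum of $V_\eta(s)$ over all $\eta$ and all $s>0$. It is finite, and it is positive because $c_k<b$ for some $\eta$. Choose $\eta^*$ and $s^*>0$ with $V_{\eta^*}(s^*)>7\bar v/8$. Then choose $\mu>0$ with
\[
\mu<\min_j\eta_j^*\qquad\text{and}\qquad h\mu<\min\{s^*,\delta\}.
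\]

\claim{6}{Let $0<\varepsilon<\mu$ and $\emptyset\ne J\subseteq H$. Fix an admissible type of $k$ with peak $b-s$, where $0<s\le h(\mu-\varepsilon)$, and fix $\eta_j\ge\mu-\varepsilon$ for $j\in H\setminus J$. There is a bounded symmetric function $g$ of $|J|-1$ variables such that, for all $\eta_J\in[\mu-\varepsilon,\mu]^J$ and $j\in J$,
\[
g(\eta_{J\setminus\{j\}})\le y_j\le g(\eta_{J\setminus\{j\}})+\varepsilon .
\]}

\emph{Proof.} Let $g_j=\min\{\mu-\varepsilon,y_j\}=\min\{\mu-\varepsilon,c_j-b\}$. Then $g_j\le y_j\le g_j+\varepsilon$, and $g_j$ does not depend on $\eta_j$. Regard $g_j$ as the value of an arrangement of $|J|-1$ numbers and one blank on the positions $J$, with the blank at $j$. If $j$ copies the number of $j'$, then $y_j=y_{j'}$ by equal treatment, so $g_j=g_{j'}$. Hence exchanging the blank with any number preserves the value. These exchanges generate all rearrangements. \done

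For $\sigma\in(0,\mu)$, call $\eta$ \emph{$\sigma$-tight} if $V_\eta(h\mu-\sigma)>7\bar v/8$. A \emph{ladder} is the set of terms of a strictly increasing positive sequence converging to $\mu$. Every infinite subset of a ladder is a ladder.

\claim{7}{For every ladder $Q$ and every $\sigma\in(0,\mu)$, some $\eta$ with distinct entries from $Q$ is $\sigma$-tight.}

\emph{Proof.} Suppose not. For $u=0,\dots,h$, put
\[
\sigma_u=\frac{\sigma}{(2h)^u},\qquad s_u=h\mu-\sigma_u,\qquad \beta_u=\frac{7\bar v}8+\frac u\Lambda,
\]
with $\Lambda$ so large that $\beta_h<V_{\eta^*}(s^*)$. Let $\tau_u$ be the admissible type of $k$ with peak $b-s_u$ and cost $|t-s_u|+\Lambda(v-\beta_u)^+$. Let $\varepsilon=\sigma_h/(2\,h!)$, so that $s_u\le h(\mu-\varepsilon)$. Discard the elements of $Q$ below $\mu-\varepsilon$.

For $S\subseteq H$, an \emph{$S$-vector} agrees with $\eta^*$ on $S$ and has distinct entries from $Q$ elsewhere. For each $S\ne H$ and each $u$, apply Claim 6 with $J=H\setminus S$, entries $\eta_j^*$ on $S$, and type $\tau_u$. Split the range of $g$ into finitely many intervals of length at most $\varepsilon$, and colour the $(|J|-1)$-element subsets of $Q$ accordingly. Finitely many applications of Ramsey's theorem let us shrink $Q$ so that
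\begin{equation}\label{eq:equal}
|y_j-y_{j'}|\le2\varepsilon\quad\text{for all }j,j'\in H\setminus S,
\end{equation}
for all $S$, at every $S$-vector and every type $\tau_u$.

We show by induction on $u$ that
\begin{equation}\label{eq:ind}
V_\eta(s_u)\le\beta_u\quad\text{for every $S$-vector $\eta$ with }|S|\le u .
\end{equation}
For $u=0$ this is our supposition. Assume it for some $u<h$, and let $k$ report $\tau_u$. At $S$-vectors with $|S|\le u$ she can attain cost zero, so she pays exactly $s_u$. We deduce that, at an $S$-vector with $|S|=d$,
\begin{align}
|y_j-s_u/h|&\le2\,d!\,\varepsilon &&\text{for }j\in S,\text{ if }d\le u+1,\label{eq:in}\\
|y_j-s_u/h|&\le2\,(d+1)!\,\varepsilon &&\text{for }j\in H\setminus S,\text{ if }d\le u.\label{eq:out}
\end{align}
To see this, use induction on $d$, and note that
\begin{equation}\label{eq:gap}
s_u/h+2\,h!\,\varepsilon\le\mu-\sigma_{u+1}<\mu-\varepsilon .
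\end{equation}
If $j\in S$ switches to an unused element of $Q$, we obtain an $(S\setminus\{j\})$-vector. There $|y_j-s_u/h|\le2\,d!\,\varepsilon$, by \eqref{eq:out} for $d-1$. By \eqref{eq:gap} she is then below her peak, so she receives her cap. She receives the same amount with $\eta_j^*$, which gives \eqref{eq:in}. If $d\le u$, the $y_j$ sum to $s_u$, so their mean outside $S$ is within $2d\cdot d!\,\varepsilon$ of $s_u/h$. Together with \eqref{eq:equal}, this gives \eqref{eq:out}.

Now let $|S|=u+1$. By \eqref{eq:in} and \eqref{eq:gap}, we have $y_j\le\mu-\sigma_{u+1}$ on $S$, while $y_j\le\mu$ elsewhere. So $k$ pays at most $s_{u+1}$. As $(r_k,q_k)$ costs at most 1, her deficit is at most $\beta_u+1/\Lambda=\beta_{u+1}$. This proves \eqref{eq:ind} for $u+1$ when $|S|=u+1$. For smaller $S$ it follows from the monotonicity of $V_\eta$.

Taking $u=h$ and $S=H$ yields $V_{\eta^*}(s^*)\le V_{\eta^*}(s_h)\le\beta_h$, a contradiction. \done

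It remains to exhibit a manipulation. Let $\sigma=\mu/4$ and $\varepsilon=\mu/(4h)$, and take a ladder $Q\subseteq[\mu-\varepsilon,\mu)$. Colour its $h$-element subsets according to whether they can be arranged into a $\sigma$-tight vector. By Ramsey's theorem and Claim 7, we may shrink $Q$ so that all of them can. Put
\[
a=\min Q,\qquad w=a+(h-1)\mu,\qquad \sigma'=\frac{\mu-a}2,\qquad s=\frac{h\mu}4 .
\]
Then $s<h(\mu-\varepsilon)\le w$ and $w+\sigma'=h\mu-\sigma'$. Let $k$ report the admissible type with peak $b-s$ and cost
\[
\frac{\bar v}{2h\mu}\,|t-s|\;+\;v\;+\;\frac{2\bar v}{\sigma'}\,\big(|t-s|-(w-s)\big)^+ .
\]
The last term acts as a budget of about $w$.

By Claim 7, there is a $\sigma'$-tight vector $\eta$ with distinct entries from $Q\setminus\{a\}$. At $\eta$, agent $k$ can attain cost $V_\eta(s)\le\bar v$. The last term therefore forces $t\le w+\sigma'=h\mu-\sigma'$. By tightness her deficit exceeds $7\bar v/8$, so the first term is below $\bar v/8$ and $t<h\mu/2$. By \eqref{eq:price}, some $j\in H$ has $y_j<\mu/2<\eta_j$.

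Let $\eta'$ be $\eta$ with $\eta_j$ replaced by $a$, and let $\eta''$ be a $\sigma$-tight rearrangement of $\eta'$. At $\eta''$, the bundle $(r_k,q_k)$ has price $\sum_i\eta_i''\in[s,w]$, and so costs at most $\bar v/2$. Every bundle on the menu with price at most $h\mu-\sigma$ costs more than $7\bar v/8$. So $k$ pays more than $h\mu-\sigma$ at $\eta''$. By Claim 6 with $J=H$, rearranging the entries changes the price she pays by at most $h\varepsilon$. At $\eta'$ she therefore pays more than
\[
h\mu-\sigma-h\varepsilon=h\mu-\mu/2 .
\]
Since $y_i\le\mu$ for the other members of $H$, we get $\mu/2<y_j\le a<\eta_j$ at $\eta'$. So agent $j$, with true peak $b+\eta_j$, is strictly better off reporting $b+a$. This contradicts strategy-proofness. Hence no profile in $\mathcal P$ is bad, and in particular $\varphi^1(\theta^\circ)=U^1(\theta^\circ)$. \qed

\section*{References}
\begingroup\small

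Adachi, T. (2010). The uniform rule with several commodities: A generalization of Sprumont's characterization. \emph{Journal of Mathematical Economics}, 46.

Amorós, P. (2002). Single-peaked preferences with several commodities. \emph{Social Choice and Welfare}, 19.

Anno, H. and Sasaki, H. (2013). Second-best efficiency of allocation rules: Strategy-proofness and single-peaked preferences with multiple commodities. \emph{Economic Theory}, 54.

Barberà, S. and Peleg, B. (1990). Strategy-proof voting schemes with continuous preferences. \emph{Social Choice and Welfare}, 7.

Basteck, C. and Lojkine, U. (2025). Power and freedom in mechanisms. arXiv preprint.

Bonifacio, A. G. (2025). Pareto-undominated strategy-proof rules in economies with multidimensional single-peaked preferences. arXiv:2502.17682.

Chen, S. (2026). Individual incentives and uniform gains under symmetric constraints. arXiv:2611.12151.

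Ching, S. (1994). An alternative characterization of the uniform rule. \emph{Social Choice and Welfare}, 11.

Hammond, P. J. (1979). Straightforward individual incentive compatibility in large economies. \emph{Review of Economic Studies}, 46.

Hatsumi, K. and Serizawa, S. (2009). Coalitionally strategy-proof rules in allotment economies with homogeneous indivisible goods. \emph{Social Choice and Welfare}, 33.

Morimoto, S., Serizawa, S. and Ching, S. (2013). A characterization of the uniform rule with several commodities and agents. \emph{Social Choice and Welfare}, 40.

Ramsey, F. P. (1930). On a problem of formal logic. \emph{Proceedings of the London Mathematical Society}, 30.

Sprumont, Y. (1991). The division problem with single-peaked preferences: A characterization of the uniform allocation rule. \emph{Econometrica}, 59.

Thomson, W. (2016). Non-bossiness. \emph{Social Choice and Welfare}, 47.

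Walker, M. (1980). On the nonexistence of a dominant strategy mechanism for making optimal public decisions. \emph{Econometrica}, 48.

\endgroup
\end{document}
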